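# Robust error bounds for low-rank integrators without a Lipschitz constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical error bounds for dynamical low-rank integrators are independent of small singular values, but they grow exponentially with the Lipschitz constant of the vector field. For discretized PDEs they therefore degenerate under mesh refinement. We prove fixed-rank bounds that are independent of both quantities, with a low-rank hypothesis on the exact solution only. They cover the projector-splitting, augmented BUG, projected Euler and step-and-truncate methods. They apply to variable-coefficient transport under a hyperbolic CFL condition and, with a rank-preserving filter, to degenerate advection–diffusion without any CFL condition. For step-and-truncate methods we obtain arbitrary order, also for tree tensor networks. Finally, projector splitting with three separate Euler substeps admits no such bound, although it is $L^2$-stable.

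## 1. The problem and previous results

Consider $\dot X=F(t,X)$ in $\mathbb R^{m_1\times m_2}$. Kieri, Lubich and Walach [1] proved that the projector-splitting integrator (PSI) of [2] has error at most $C(\delta+\varepsilon+h)$. Here $h$ is the step size, $\delta$ is the initial error, and $\varepsilon$ bounds the normal component of $F$ at all rank-$r$ matrices near the solution. The constant is independent of singular values but contains $e^{LT}$, where $L$ is the Lipschitz constant of $F$.

The survey [3, "Summary and open problems"] asks for such bounds for stiff problems, for both dynamical low-rank and step-and-truncate methods. It names two obstacles: $L$ grows under mesh refinement, and the assumption on the normal component may fail.

The best previous results known to me are these.

- **Non-stiff problems.** Robust bounds exist for projected Runge–Kutta methods [4], for BUG [5], and at high order for PSI and BUG [6, 7]. All depend on $L$.
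- **Separable stiffness.** The bounds of [8, 9] allow a stiff term $AY+YA^*$, whose flow preserves rank. The rest of $F$ must be Lipschitz, which excludes $v\,\partial_x$ and mixed derivatives.
- **Implicit step-and-truncate.** Hu and Yu [10] recently obtained mesh-robust estimates for an energy-constrained implicit method from one-sided Lipschitz stability, including a first-order bound for a kinetic equation.
- **Adaptive rank.** Iterative thresholding [11] guarantees accuracy by letting the rank vary.
- **Stability.** Zhang and Hu [12] proved $L^2$-stability of PSI for hyperbolic and parabolic model problems.

To my knowledge, Theorem 1 is the first mesh-uniform robust error bound for PSI and BUG with non-separable stiffness. It assumes nothing about normal components or truncation errors along the numerical solution.

**The idea.** In [12] the backward substep of PSI is never estimated alone. It is either cancelled against the preceding substep or paid for by dissipation in a mixed $L^2$–$H^1$ energy. We apply both devices to the error.

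The link is that the gradient of the $H^1$ energy is tangent to the low-rank manifold; compare [8] and, for the SVD, [13]. The part of a step discarded by a low-rank method is therefore tested against the smooth exact solution, not against the numerical one.

## 2. Main theorem

Let $\|\cdot\|$ be the Frobenius norm, or the induced norm for operators. The letters $P,Q$ denote orthogonal projectors of rank at most $r$, and $P^\perp=I-P$. A *weight* is an operator
$$\Lambda Y=\Lambda_1Y+Y\Lambda_2$$
with $\Lambda_1,\Lambda_2$ symmetric positive semidefinite. The model is minus the discrete Laplacian. Put $\|Y\|_1^2=\|Y\|^2+\langle Y,\Lambda Y\rangle$. For $\tau>0$, let $\Lambda_\tau$ be the weight with factors $\Lambda_i(I+\tau\Lambda_i)^{-1}$, so that $\|\Lambda_\tau\|\le2/\tau$.

### Hypotheses

Let $X(t)$, $0\le t\le T$, be a reference curve, for example the grid values of a PDE solution. Let $p$ be the order specified below.

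**(H) Energy estimates.** For all $t,Y$, with $e=Y-X(t)$ and $f=F(t,Y)-F(t,X(t))$,
$$2\langle f,e\rangle\le\ell\|e\|^2,\qquad 2\langle f,\Lambda e\rangle+\gamma\|f\|^2\le\ell\|e\|_1^2,$$
where $\gamma,\ell>0$.

**(R) Consistency and regularity.** We have $\|(I+\Lambda)(\dot X-F(t,X))\|\le\varepsilon$, and $\|\Lambda^j\partial_t^iX\|\le M$ for $0\le j\le3$, $0\le i\le p+1$.

**(T) Low-rank evolution.** For all $t,P,Q$,
$$\|P^\perp\dot XQ^\perp\|\le\varepsilon+K\|X-PXQ\|.$$

The last hypothesis is optional.

**(V) Regular singular vectors.** For all $t,P,Q$,
$$\|\Lambda_1XQ^\perp\|+\|P^\perp X\Lambda_2\|\le\varepsilon+K\|X-PXQ\|.$$

*Conditions (T) and (V) do not restrict the size of the singular values.* Let $X=U\Sigma V^\top$ be a compact SVD. Suppose $\dot U$, $\dot V$, $\dot\Sigma\Sigma^{-1}$, $\Lambda_1U$ and $\Lambda_2V$ have spectral norm at most $K/3$. Then both conditions hold with $\varepsilon=0$, because
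$$\dot X=(\dot U+U\dot\Sigma\Sigma^{-1})U^\top X+XV\dot V^\top,\qquad X=UU^\top X=XVV^\top .$$

*The classical assumptions imply (T).* Let $X$ be an exact solution, let $F$ be $L$-Lipschitz with normal component at most $\varepsilon$ at all rank-$r$ matrices, and let $2r\le\min(m_1,m_2)$. For $P,Q$ of rank $r$, compare $F(t,X)$ with $F(t,PXQ)$ to get (T) with $K=L$. A projector $P$ of smaller rank has rank-$r$ extensions with $P^\perp\preceq P'^\perp+P''^\perp$, and likewise for $Q$. Hence (T) holds with $2\varepsilon$ and $2L$. In this setting (H) and (V) hold with $\Lambda=0$.

*Closeness to low rank cannot replace (T).* The curve $X=\operatorname{diag}(\sigma,t)$ stays within $\sigma$ of rank one, but rank-one PSI with $F=\dot X$ never leaves $X(0)$.

### Methods

Let $t_n=nh$ and $Y=Y_n=USV^\top$, where $U,V$ have $r$ orthonormal columns. Put $P_0=UU^\top$ and $Q=VV^\top$. Each method computes a matrix $\hat Y$, and $Y_{n+1}$ is its rank-$r$ truncated SVD.

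The first-order methods ($p=1$) use one increment $\Delta=hG(t_n,Y)$.

1. **PSI [2].** Factor $US+\Delta V=U_1\hat S$ by QR. Set $\tilde S=\hat S-U_1^\top\Delta V$ and $\hat Y=U_1(\tilde SV^\top+U_1^\top\Delta)$. No truncation is needed.
2. **Augmented BUG with Euler substeps [5].** $\hat Y=\hat P(Y+\Delta)\hat Q$, where $\hat P$ and $\hat Q$ project onto the ranges of $(U,\Delta V)$ and $(V,\Delta^\top U)$.
3. **Projected Euler [4].** $\hat Y=Y+\Delta-P_0^\perp\Delta Q^\perp$.
4. **Step-and-truncate Euler.** $\hat Y=Y+\Delta$.

Each has two versions. The **plain** version takes $G=F$ and requires $h\|\Lambda\|\le\gamma/4$. The **filtered** version has no such restriction. It takes $\tau=8h/\gamma$ and
$$G(t,Y)=F(t,\mathcal JY)-\frac{2\tau}{\gamma}\Lambda_1(\mathcal JY)\Lambda_2,\qquad \mathcal JY=(I+\tau\Lambda_1)^{-1}Y(I+\tau\Lambda_2)^{-1}.$$
The filter acts on the factors separately, in the spirit of the alternating-direction methods of Douglas and Dupont [14].

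5. **Gauss step-and-truncate.** $\hat Y$ is one step of the $s$-stage Gauss method for $F$, and $p=s+1$. We assume the stage equations have a solution, and allow any solution.

**Theorem 1.** *Assume (H), (R) and (T). Let $\operatorname{rank}Y_0\le r$, $\|Y_0-X(0)\|_1\le\delta$, and $\eta:=\delta+\varepsilon+h^p\le1$. For each method above, the following hold for $h\le h_0$ and $t_n\le T$.*

*(a) If (V) holds, then*
$$\|Y_n-X(t_n)\|\le C(\delta+\varepsilon+h^p).$$

*(b) Without (V), if $\|\Lambda^kX\|\le M$ for some $k\ge2r+3$, then*
$$\|Y_n-X(t_n)\|\le C(\delta+\varepsilon+h^p)^{1-(2r+1)/k}.$$

*The constants $C,h_0$ depend only on $\gamma,\ell,K,M,T,p$, and in (b) on $r$. They do not depend on $\|\Lambda\|$, the dimensions, a Lipschitz constant of $F$, or any singular value.*

For infinitely smooth solutions, the exponent in (b) is arbitrarily close to one.

## 3. Proof of Theorem 1

### Notation

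Fix $\mu\ge1$, to be chosen at the end. All constants are independent of $\mu$.

For filtered methods put $\Lambda'=\Lambda_\tau$ and
$$W=\mathcal J^{-1}X=X+\tau\Lambda X+\tau^2\Lambda_1X\Lambda_2.$$
Otherwise put $\Lambda'=\Lambda$, $W=X$ and $G=F$. By (R), in all cases,
$$\|(I+\Lambda)\partial_t^i(W-X)\|+\|(I+\Lambda)(G(t,W)-\dot X)\|\le C\eta,\qquad i=0,1.\tag{1}$$

Let $\Omega=\mu^2I+\Lambda'$, $\|Z\|_\Omega^2=\langle Z,\Omega Z\rangle$ and $\lambda=\|\Lambda'\|$. The first-order methods have $h\lambda\le\gamma/4$, and for them we also require $h\mu^2\le\gamma/8$. We shall use repeatedly that
$$Z=PZQ\quad\Longrightarrow\quad P^\perp(\Omega Z)Q^\perp=0\quad\text{and}\quad\|X-PXQ\|\le\|X-Z\|.\tag{2}$$

Write $X_n=X(t_n)$ and $W_n=W(t_n)$. Define
$$e_n=Y_n-W_n,\qquad a_n^2=\mu^{-2}\|e_n\|_\Omega^2+\mu^2\eta^2,$$
$$g(a)=\sup\Big\{\mu\|P^\perp XQ^\perp\|+\mu^{-1}\big(\|\Lambda_1XQ^\perp\|+\|P^\perp X\Lambda_2\|\big)\Big\},$$
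where the supremum is over all $t,P,Q$ with $\|X-PXQ\|\le a$. By (1), $a_0\le C\mu\eta$ and $\|Y_n-X_n\|\le Ca_n$.

Within one step, write $e=e_n$, $a=a_n$ and $b=a+g(C_0a)$. Here $C_0$ is chosen to dominate the constants in the bounds $\|X-PXQ\|\le Ca$ below, which are derived without using $g$. By (1),
$$E=P^\perp EQ^\perp,\quad \|X-PXQ\|\le C_0a\quad\Longrightarrow\quad|\langle E,\Omega W\rangle|\le C\mu b\|E\|.\tag{3}$$

Put $\hat e=\hat Y-W_{n+1}$ and $w=\hat e-e$. Steps 1–3 show that every method satisfies, for some $c>0$,
$$\|w\|\le Ca,\qquad \|\hat e\|_\Omega^2+\frac ch\|w\|^2\le\|e\|_\Omega^2+Ch\mu^2b^2.\tag{S}$$

### Step 1. An energy inequality for $G$

For any $t$ and $Y$, with $e=Y-W$ and $f=G(t,Y)-G(t,W)$, we claim
$$2\langle f,\Omega e\rangle+\gamma\|f\|^2\le3\ell\|e\|_\Omega^2.\tag{4}$$
Without the filter this follows directly from (H).

With the filter, put
$$z=\mathcal Je=\mathcal JY-X,\quad u=\tau\Lambda_1z\Lambda_2,\quad f_0=F(t,\mathcal JY)-F(t,X),\quad\theta=\tau\mu^2\le1.$$
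Then $f=f_0-2u/\gamma$. Diagonalizing $\Lambda_1$ and $\Lambda_2$ gives
$$\Omega e=\mu^2z+(1+\theta)\Lambda z+(2+\theta)u,$$
together with $\langle u,z\rangle\ge0$, $\langle u,\Lambda z\rangle\ge0$, $\mu\|z\|\le\|e\|_\Omega$ and $\|z\|_1\le\|e\|_\Omega$. Apply (H) to the pair $(z,f_0)$. The left side of (4) is then at most
$$3\ell\|e\|_\Omega^2-\frac4\gamma\|u\|^2-\theta\Big(\gamma\|f_0\|^2-2\langle f_0,u\rangle+\frac4\gamma\|u\|^2\Big).$$
The bracket is nonnegative, which proves (4).

### Step 2. The first-order methods

Each method has the form
$$\hat Y=Y+\Delta-E,\qquad E=\mathcal N\Delta,$$
where $\mathcal N$ is an orthogonal projector on matrix space with range inside $\{P^\perp ZQ^\perp\}$.

For methods 2–4 take $P=P_0$. The claim is clear for methods 3 and 4. For BUG, the map $Z\mapsto\hat PZ\hat Q$ fixes $Y+\Delta-P^\perp\Delta Q^\perp$ and commutes with $Z\mapsto P^\perp ZQ^\perp$. So we may take $\mathcal NZ=P^\perp(Z-\hat PZ\hat Q)Q^\perp$. In all three cases $\langle E,\Omega Y\rangle=0$ by (2).

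For PSI take $P=U_1U_1^\top$. The backward substep cancels exactly, giving $\tilde S=U_1^\top US$ (see [2, 6, 12]). Hence $\hat Y=P(Y+\Delta)$. Since $P^\perp(Y+\Delta)Q=0$ and $YQ^\perp=0$,
$$E=P^\perp(Y+\Delta)=P^\perp\Delta Q^\perp,$$
$$\langle E,\Omega Y\rangle=\langle E,P^\perp Y\Lambda_2'\rangle=\langle E,E\Lambda_2'\rangle-\langle E,\Delta\Lambda_2'\rangle.$$
The first term on the right is nonnegative. Thus all four methods satisfy
$$-\langle E,\Omega Y\rangle\le\|E\|\,\|\Delta\Lambda_2'\|.\tag{5}$$

Let $f$ be as in Step 1 at time $t_n$. Since $\Omega\succeq I$, (4) gives $\|f\|\le C\|\Omega e\|$. Hence $h\|f\|\le C\|e\|\le Ca$. Also $h\le a$, so $\|\Delta\|\le Ca$.

Apply (2) with $Z=Y$, or with $Z=Y+\Delta Q$ for PSI. This gives $\|X_n-PX_nQ\|\le Ca$. Then (T) and (1) give $\|\mathcal NG(t_n,W_n)\|\le Ca$.

The defect $\rho=(W_{n+1}-W_n)/h-G(t_n,W_n)$ satisfies $\|(I+\Lambda)\rho\|\le C\eta$, by (1) and (R). Moreover,
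$$w=hf-h\rho-E=h(I-\mathcal N)f-h\mathcal NG(t_n,W_n)-h\rho.$$
Therefore
$$\max(\|E\|,\|w\|)\le h\|f\|+Cha,\qquad\|\Delta\Lambda_2'\|\le h\lambda\|f\|+Ch.\tag{6}$$

Now expand, and use (3)–(6):
$$\begin{aligned}\|\hat e\|_\Omega^2-\|e\|_\Omega^2&=2h\langle f-\rho,\Omega e\rangle-2\langle E,\Omega Y\rangle+2\langle E,\Omega W_n\rangle+\|w\|_\Omega^2\\&\le-h(\gamma-h\mu^2-3h\lambda)\|f\|^2+Ch\mu b\|f\|+Ch\mu^2b^2.\end{aligned}$$
Of the term $3h\lambda$, two parts come from (5) and one from $\|w\|_\Omega^2$. The bracket is at least $\gamma/8$. Young's inequality and (6) give (S).

### Step 3. The Gauss methods

This step is the usual B-convergence argument in the $\Omega$ inner product. We use the following facts about the Gauss coefficients $\alpha_{ij},\beta_i$ [15, IV.5, IV.12, IV.14].

- The stage order is $s$, the quadrature order is $2s$, and $\beta_i>0$.
- The matrix $(\beta_i\alpha_{ij}+\beta_j\alpha_{ji}-\beta_i\beta_j)$ vanishes.
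- For some positive diagonal matrix $\Theta$, the symmetric part of $\Theta\alpha^{-1}$ is positive definite.

Let $e^i$ be the stage errors relative to $X$, and let $f^i$ be the corresponding differences of $F$. By (R) and Taylor's theorem,
$$e^i=e+h\sum_j\alpha_{ij}f^j-\rho^i,\qquad\hat e=e+h\sum_i\beta_if^i-h\rho,$$
with $\|(I+\Lambda)\rho^i\|+\|(I+\Lambda)\rho\|\le C\eta$.

Pair the identity $hf^i=\sum_j(\alpha^{-1})_{ij}(e^j+\rho^j-e)$ with $\Theta_{ii}\Omega e^i$ and sum over $i$. By (4) and the third fact, $\|e^i\|_\Omega\le C\mu a$ for $h\le h_0$.

Since $\|\Omega\rho^i\|\le C\mu a$, the second fact and (4) give
$$\begin{aligned}\|\hat e+h\rho\|_\Omega^2&=\|e\|_\Omega^2+2h\sum_i\beta_i\langle f^i,\Omega(e^i+\rho^i)\rangle\\&\le\|e\|_\Omega^2-\frac{\gamma h}2\sum_i\beta_i\|f^i\|^2+Ch\mu^2a^2.\end{aligned}$$
Removing $h\rho$ from the left side costs $Ch\mu^2a^2$. Also $\|w\|^2/h\le2h\sum_i\beta_i\|f^i\|^2+Cha^2$. This proves the second part of (S), with $a$ in place of $b$. It follows that $\|\hat e\|\le Ca$, and hence $\|w\|\le Ca$.

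### Step 4. Truncation

**Lemma.** *Fix a matrix $Z$ and $0\le j\le r$. Let $d(t)$ be the distance from $X(t)+Z$ to the matrices of rank at most $j$. Then $|d'|\le\varepsilon+K(d+\|Z\|)$ almost everywhere.*

*Proof.* The function $d$ is Lipschitz. Let $t$ be an interior point where it is differentiable. If $d(t)=0$, then $d'(t)=0$.

Otherwise let $B=PBQ$ be a best approximation given by the SVD, with remainder $N=P^\perp NQ^\perp$. The nonnegative function $t'\mapsto\|X(t')+Z-B\|-d(t')$ vanishes at $t$. Hence $d'(t)=\langle N,\dot X\rangle/\|N\|$, and so $|d'|\le\|P^\perp\dot XQ^\perp\|$. Apply (T) and (2). ∎

Use the lemma with $j=r$ and $Z=Y_n-X_n$, for which $d(t_n)=0$. Gronwall's inequality gives $d(t_{n+1})\le Cha$. By (1), $\hat Y$ differs from $X_{n+1}+Z+w$ by at most $Ch\eta$. So the truncated part $E'=\hat Y-Y_{n+1}$ satisfies
$$\|E'\|\le\|w\|+Cha.\tag{7}$$

Now let $P,Q$ project onto the retained singular vectors. Then $E'=P^\perp E'Q^\perp$. By (2), $\langle E',\Omega Y_{n+1}\rangle=0$ and
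$$\|X_{n+1}-PX_{n+1}Q\|\le\|X_{n+1}-Y_{n+1}\|\le Ca.$$
Thus (3) and (7) give
$$\|e_{n+1}\|_\Omega^2=\|\hat e\|_\Omega^2-\|E'\|_\Omega^2+2\langle E',\Omega W_{n+1}\rangle\le\|\hat e\|_\Omega^2+C\mu b(\|w\|+ha).\tag{8}$$
Combining (8) with (S) and Young's inequality yields
$$a_{n+1}^2\le a_n^2+Ch\big(a_n+g(C_0a_n)\big)^2.\tag{9}$$

### Step 5. Conclusion

**(a)** Take $\mu=1$. By (V), $g(C_0a_n)\le Ca_n$. Then (9) gives $a_n\le C\eta$.

**(b)** Take $\mu=\eta^{-1/k}$. For $p=1$ we have $h\mu^2\le h^{3/5}$, so the restriction $h\mu^2\le\gamma/8$ holds for small $h$.

Splitting the spectrum at $\mu$ gives $\|\Lambda_1XQ^\perp\|\le\mu\|XQ^\perp\|+\mu^{1-k}M$, and likewise for $\Lambda_2$. So the second term in the definition of $g(a)$ is at most $2a+2M\eta$.

For the first term we locate a gap in the singular values $\sigma_j(t)$ of $X(t)$. Let $X_{[j]}$ be the rank-$j$ truncation and $d_j=\|X-X_{[j]}\|$. With $^+$ denoting the pseudoinverse, $X_{[j]}=XX_{[j]}^+X$. Hence, if $\sigma_j>0$,
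$$\|P^\perp XQ^\perp\|\le d_j+\|X-PXQ\|^2/\sigma_j.\tag{10}$$
For $j=0$ the last term is absent.

Let $\Gamma\ge1$ be a constant to be fixed. Choose the smallest $j\ge0$ with
$$d_j(0)\le\kappa:=(\Gamma\mu^2)^{r-j}\eta.$$
Then $j\le r$, since $d_r(0)\le\delta$.

By the lemma, each function $d_i+\eta$ with $i\le r$ varies on $[0,T]$ by a factor of at most $C_1=e^{(K+1)T}$. Hence $d_j(t)\le2C_1\kappa$. If $j\ge1$, then $d_{j-1}(0)>\Gamma\mu^2\kappa$. For $\Gamma\ge2C_1(1+2C_1)$ it follows that
$$\sigma_j(t)\ge d_{j-1}(t)-d_j(t)\ge\frac{\Gamma\mu^2\kappa}{2C_1}.$$
By (10),
$$g(C_0a)\le C\Big(\mu\kappa+a+\frac{a^2}{\Gamma\mu\kappa}\Big),$$
with $C$ independent of $\Gamma$.

As long as $a_0,\dots,a_n\le\Gamma\mu\kappa$, (9) and Gronwall's inequality give $a_0,\dots,a_{n+1}\le C_2\mu\kappa$, with $C_2$ independent of $\Gamma$. Choosing also $\Gamma\ge C_2$ closes the induction. Thus $a_n\le C\mu^{2r+1}\eta$, which proves (b). ∎

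### Two extensions

**Localization.** For methods 1–4 and small $\eta$, it suffices that (H) hold when $\|e\|_1\le1$. Outside this ball, redefine $F(t,Y)=F(t,X(t))$, so that (H) holds globally. The proof did not use continuity of $F$. The methods evaluate $F$ only within $\|\cdot\|_1$-distance $\mu a_n$ of $X_n$. This distance tends to zero with $\eta$, so the modification is never seen.

**Corollary 2 (tree tensor networks).** *Let $X$ be tensor-valued, and let $\Lambda$ be a sum of positive semidefinite operators acting on single modes. Fix a tree. For the matricization at each edge, with its own rank $r$, assume (T), (V) and the rank bound on $Y_0$. Assume (H) and (R), and truncate $\hat Y$ by successive SVDs at the edges. Then Theorem 1(a) holds for plain method 4 and for method 5, with $C$ also depending on the number of edges.*

*Proof.* For these methods the proof of (S) is unchanged. A truncation at one edge is an orthogonal projection, and it can be written as acting on either side of that edge. One of these two sides lies within one side of any other given edge. So it increases no singular value at any edge.

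Hence all rank bounds hold at the end, and (7) holds for every truncation. Apply (8) once per edge to obtain (9). ∎

## 4. Transport and diffusion equations

Take a uniform periodic grid of width $\Delta x\le1$, and split the variables into two groups, such as position and velocity. Scale grid functions so that $\|\cdot\|$ is the discrete $L^2$ norm. Let $D_i$ and $D_i^0$ be the forward and centred differences, and put $\Lambda=\sum_iD_i^*D_i$. Consider
$$F(t,Y)=\mathcal DY+\mathcal TY+\Phi(t,Y),\qquad\mathcal D=-\sum_{i,j}D_i^*A_{ij}D_j,\qquad\mathcal T=\sum_iB_iD_i^0.$$

The coefficients are smooth functions of time and of all variables. The matrix $A$ is symmetric positive semidefinite and may degenerate. For the lower-order term we assume $\|\Phi(t,Y)-\Phi(t,X)\|\le C\|Y-X\|$, and the same bound in $\|\cdot\|_1$.

**Proposition 3.** *The following hold with constants independent of $\Delta x$.*

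*(i) $F$ satisfies (H). So Theorem 1 applies to the filtered and Gauss methods with no relation between $h$ and $\Delta x$.*

*(ii) Let $A=0$ and $\alpha>0$. The Lax–Friedrichs field $F-\alpha\Delta x\Lambda$ satisfies (H) with the weight $\Lambda_{\Delta x}$. So Theorem 1 applies to the plain methods under the hyperbolic CFL condition $h\le\gamma\Delta x/8$.*

*(iii) Let $F=\mathcal T$ be autonomous, and let $X$ sample a smooth function. Put $\pi(z)=1+z+z^2/2+z^3/6$. Then Theorem 1 holds with $p=3$ for the explicit step $\hat Y=\pi(h\mathcal T)Y$, provided $h\le c\Delta x$.*

In (ii), the regularity hypotheses and (V) for $\Lambda$ imply those for $\Lambda_{\Delta x}$. When $X$ samples a PDE solution, the spatial consistency error is part of $\varepsilon$.

*Proof.* Summation by parts and the discrete product rule give
$$|\langle\mathcal Tz,z\rangle|\le C\|z\|^2,\qquad\|\mathcal Tz\|+\|[D_l,\mathcal T]z\|\le C\|z\|_1.$$
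Only bounds on $B$ and its first differences are used. Consequently,
$$|\langle\mathcal Tz,D_l^*D_lz\rangle|\le C\|z\|_1\|D_lz\|.\tag{11}$$
Since $\mathcal D$ is negative semidefinite, the first inequality of (H) holds in (i) and (ii).

(i) Put $q=(D_je)_j$. Let a bar denote the average of two neighbouring values in direction $l$. Then
$$D_l(Aq)=\bar A\,D_lq+(D_lA)\bar q,\qquad (D_lA)\bar q\cdot D_lq=\tfrac12(D_lA):D_l(qq^\top).$$
Let $\mathcal E=\sum_l\langle\bar AD_lq,D_lq\rangle\ge0$. Summation by parts gives
$$\langle\mathcal De,\Lambda e\rangle=-\mathcal E-\tfrac12\sum_l\langle(D_l^*D_lA)q,q\rangle\le-\mathcal E+C\|e\|_1^2.$$
Since $\bar A^2\preceq C\bar A$, we also have $\|\mathcal De\|^2\le C(\mathcal E+\|e\|_1^2)$. With (11), it follows that
$$2\langle f,\Lambda e\rangle\le-2\mathcal E+C\|e\|_1^2,\qquad\|f\|^2\le C(\mathcal E+\|e\|_1^2).$$
This proves (H) for small $\gamma$.

(ii) Put $\tau=\Delta x$ and $|e|^2=\|e\|^2+\langle e,\Lambda_\tau e\rangle$, so that $|e|\le\|e\|_1$. Diagonalization gives
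$$\tau\langle\Lambda e,\Lambda_\tau e\rangle\ge\|e\|_1^2-|e|^2.$$
Thus the numerical viscosity supplies the part of the $H^1$ norm that the bounded weight omits.

For $z=(I+\tau\Lambda_1)^{-1}e$ we have $\|\Lambda_1^{1/2}z\|^2+\tau\|\Lambda_1z\|^2\le|e|^2$. By (11),
$$\langle\mathcal Te,\Lambda_1z\rangle=\langle\mathcal Tz,\Lambda_1z\rangle+\tau\langle\mathcal T\Lambda_1z,\Lambda_1z\rangle\le C\|e\|_1|e|.$$
The second factor is treated in the same way, and the $\Phi$ term obeys the same bound by Cauchy–Schwarz. Hence
$$2\langle f,\Lambda_\tau e\rangle\le C\|e\|_1|e|-2\alpha(\|e\|_1^2-|e|^2)\le-\alpha\|e\|_1^2+C|e|^2.$$
Finally, $\tau^2\|\Lambda\|\le C$ gives $\|f\|\le C\|e\|_1$. This proves (H).

(iii) It suffices to verify (S). We use Tadmor's theorem [16]: if $\langle Zx,x\rangle\le0$ for all $x$ and $\|Z\|\le1$ in some inner product, then $\|\pi(Z)\|\le1$.

In the $\Omega$ inner product, $\mathcal T$ has norm at most $C/\Delta x$, and $\mathcal T-\ell I$ is dissipative by (H). Apply the theorem to $Z=h(\mathcal T-\ell I)$. This gives $\|\pi(h\mathcal T)e\|_\Omega\le(1+Ch)\|e\|_\Omega$. Also
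$$\|\pi(h\mathcal T)e-e\|\le C\min(\|e\|,h\|e\|_1).$$
Since $\|\mathcal T^4X\|_1\le C$, the formulas of Duhamel and Taylor give $\|X_{n+1}-\pi(h\mathcal T)X_n\|_1\le Ch\eta$. These three bounds imply (S). ∎

**Self-consistent fields.** Suppose $B=B[Y]$, where $B[X]$ and its first differences are bounded, and
$$\|B[Y]-B[X]\|_\infty\le C\|e\|,\qquad\|D_l(B[Y]-B[X])\|_\infty\le C\|e\|_1.$$
The transport part of $f$ is $B[Y]\cdot D^0e+(B[Y]-B[X])\cdot D^0X$. The second summand obeys the bounds assumed for $\Phi$. So (i) holds for $\|e\|_1\le1$, and localization applies to the filtered methods.

By the discrete Sobolev inequality, the two bounds hold for the Poisson field in one space dimension. This covers the one-dimensional Vlasov–Poisson equation with a smooth periodic velocity cutoff, with or without linear Fokker–Planck collisions.

## 5. Failure without the cancellation

PSI is often implemented with a fresh evaluation of $F(t_n,\cdot)$ in each substep:
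$$Z=Y+hF(Y)Q,\qquad Z'=Z-hPF(Z)Q,\qquad Y_{n+1}=Z'+hPF(Z'),\tag{12}$$
where $P$ projects onto the range of $Z$. For the Lax–Friedrichs model of [12], this scheme is $L^2$-stable at CFL numbers $\nu\le1/3$. Nevertheless, Theorem 1 is false for it.

**Proposition 4.** *Fix $0<\nu\le1/3$ and let $h=\nu\Delta x$. There are upwind advection problems with arbitrarily small sources for which $r=2$, all hypotheses of Theorem 1(a) hold uniformly, and $\delta+\varepsilon=O(h)$, but (12) has error at least $\nu/7$ at step $\lfloor1/h\rfloor$ on arbitrarily fine grids.*

*Proof.* Use an even number of grid points on $[0,2\pi)$. Take $\Lambda_1=D^*D$, $\Lambda_2=0$ and
$$F(t,Y)=\mathcal AY+\Phi(t),\qquad\mathcal A=-D^0-\tfrac12\Delta x\Lambda_1.$$
Since $\mathcal A^*\mathcal A=\Lambda_1$, (H) holds for the weight $\Lambda_{\Delta x}$ with $\gamma=\ell=1$.

Identify $\operatorname{span}(\cos x,\sin x)$ isometrically with $\mathbb C$, so that $\mathcal A$ acts as multiplication by $i+O(h)$. The unit vector $\omega\propto((-1)^j)_j$ satisfies $h\mathcal A\omega=-2\nu\omega$. Let $X(t)$ have first column $e^{it}$ and all other columns zero. Then (T) and (V) hold, and the consistency error without the source is $O(h)$.

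Let $Y_0$ have first column $1\in\mathbb C$, second column $\sigma\omega$, and all other columns zero. The source acts on the second column only. We may therefore keep $Q$ equal to the projector onto the first two coordinates.

Write the first column of $Z$ as $z=\zeta+h|\zeta|\beta\omega$, with $\zeta\in\mathbb C$ and $\beta\in\mathbb R$. Choose $\Phi(t_n)$ so that the second column of $Z$ equals $\sigma\xi$, where
$$\xi=\frac{i\zeta/|\zeta|+\omega}{\sqrt2}.$$
By induction, $P$ and the first column are independent of $\sigma>0$, while the second column and $\Phi(t_n)$ are proportional to $\sigma$. Interpolate $\Phi$ smoothly in time. For each $h$, taking $\sigma$ small makes the source and $\delta$ as small as we wish.

Initially $\beta=0$. While $|\beta|\le1$, the projector $P$ is within $O(h)$ of the projector onto the orthonormal pair $\zeta/|\zeta|,\xi$. Hence
$$hP\mathcal Az=h|\zeta|\Big(\frac{1-2\nu\beta}{\sqrt2}\,\xi+O(h)\Big),\qquad hP\mathcal A\xi=-\nu\xi+O(h).$$
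The next value of $z$ is $(I+h\mathcal A)(I-(hP\mathcal A)^2)z$. Therefore
$$\zeta_+=\zeta\Big(1+ih\big[1+\tfrac\nu2(1-2\nu\beta)\big]+O(h^2)\Big),$$
$$\beta_+=(1-2\nu)\big((1-\nu^2)\beta+\tfrac\nu2\big)+O(h).$$

Since $(1-2\nu)(1+\nu/2)<1$, the bound $|\beta|\le1$ persists for small $h$. After $\lfloor1/h\rfloor$ steps, $|\zeta|=1+O(h)$, and the phase error lies in $[\nu/6,5\nu/6]$ up to $O(h)$. The error is thus at least $\sin(\nu/6)-O(h)$, which exceeds $\nu/7$ for small $h$. ∎

## 6. Scope

Theorem 1 removes the Lipschitz constant from the robust error bound and replaces the normal-component assumption by a condition on the exact solution. That condition, (T), must still be checked or assumed for a given problem, and the constants grow exponentially with $K$ and $T$.

The PSI and BUG bounds are first order. The Gauss result concerns accuracy and does not address the cost of solving the stage equations. I have not treated high-order PSI or BUG, implicit substeps, non-periodic boundary conditions, or uniformity in the collision frequency.
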